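\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cY}{\mathcal Y}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Growth of definable sets]{Multipatterns and the growth of definable sets in a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary torsion-free hyperbolic group. To a definable set $P\subseteq G^m$ we attach an invariant $\kappa(P)\in\{1,2,\dots,\infty\}$. We prove that the tuples of $P$ can be cut into boundedly many letters and $k$-fold pieces exactly when $k\le\kappa(P)$. The case $k=2$ gives the dichotomy of Kharlampovich and Myasnikov. It follows that, for every generating set, the growth exponent of $P$ exists and is $1/\kappa(P)$ times that of $G$. We also obtain a zero-one law with a sharp square-root error term, and show that every non-empty definable set has a rational counting dimension.
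\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a non-elementary torsion-free hyperbolic group with an arbitrary finite generating set $A$. Sets are definable in the language of groups with constants from $A$. Triangles in the Cayley graph are $\delta$-slim for an integer $\delta\ge0$, and we take $\delta=0$ for a free group $F$ with a basis. A \emph{segment} is a geodesic between two vertices, and $B_n$ is the ball of radius $n$ in $G$. By \cite{Co} there is $h>0$ such that $|B_n|e^{-hn}$ stays between two positive constants.

Kharlampovich and Myasnikov \cite{KM} proved that a definable set or its complement is a sub-multipattern. For a subset of $F$ this says that its words are cut into boundedly many letters and pieces, a piece being a subword which occurs twice. They deduced that proper non-cyclic subgroups are not definable; another proof is in \cite{PPST}. They also deduced the statement of Bestvina and Feighn that definable subsets of $F$ are negligible or co-negligible, which Pillay \cite{Pi} had related to the generic type. These results separate small sets from large ones, but do not determine the size of a small set. The counting bound in \cite{KM}, proved for $F$, saves an exponent which depends on the formula. Precise counts are known for particular sets, such as commutators \cite{Pa} and elements of a fixed genus \cite{CCN}.

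We find, for every definable set, how many times its pieces repeat and what its growth exponent is.

\begin{definition}\label{def:k}
Choose a segment from $1$ to each element of $G$. For $p=(p_1,\dots,p_m)$ let $\gamma_1,\dots,\gamma_m$ be the chosen segments. For a segment $J$ let $O_i(J)$ be the finite set of $f\in G$ such that $fJ$ lies in the closed $2\delta$-neighborhood of $\gamma_i$. We call such an $fJ$ a \emph{copy} of $J$ in $\gamma_i$, and put
$$\mu(J)=(|O_1(J)|,\dots,|O_m(J)|),\qquad |\mu(J)|=\sum_i|O_i(J)|.$$
A set $P\subseteq G^m$ is a \emph{$k$-fold sub-multipattern} if there is $N$ such that, for every $p\in P$, the segments $\gamma_1,\dots,\gamma_m$ can be cut into at most $N$ subsegments $J$, each of which is a single edge or has $|\mu(J)|\ge k$.
\end{definition}

In $F$ the copies of a subword are its occurrences and those of its inverse. For general $G$ we compare geodesics, whereas \cite{KM} compares subwords of quasigeodesic representatives.

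Let $\phi$ define $P\subseteq G^m$, and consider the tuples outside $G^m$ which satisfy $\phi$ in $G*\langle t\rangle$. Let $\kappa(P)$ be the least total number of letters $t^{\pm1}$ in the normal forms of the entries of such a tuple. If there is no such tuple, let $\kappa(P)=\infty$.

\begin{theorem}\label{A}
Let $P\subseteq G^m$ be non-empty and definable, let $\kappa=\kappa(P)$, and let $P_n=\{p\in P:\sum_i|p_i|\le n\}$.

1) $P$ is a $k$-fold sub-multipattern if and only if $k\le\kappa$.

2) $\displaystyle\lim_{n\to\infty}\frac{\log|P_n|}{\log|B_n|}=\frac1\kappa$. If $\kappa<\infty$, then for some $C$ and all large $n$
$$n^{-C}|B_n|^{1/\kappa}\le|P_n|\le n^{C}|B_n|^{1/\kappa}.$$
\end{theorem}

Every value of $\kappa$ occurs, already for $m=1$. Thus the exponential growth rates of non-empty definable subsets of a free group of rank $r$ are exactly $1$ and the numbers $(2r-1)^{1/k}$, $k=1,2,\dots$

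For $m=1$ we have $\kappa(P)=1$ exactly when $t$ itself satisfies $\phi$. This holds for just one of $P$ and its complement, so the other is a $2$-fold sub-multipattern. The next theorem is the quantitative form of this dichotomy, for all $m$.

\begin{theorem}\label{B}
If $P\subseteq G^m$ is definable, then one of $P$ and $G^m\setminus P$ has at most $n^C|B_n|^{m-1/2}$ elements in $B_n^m$, for some $C$ and all $n\ge2$. The exponent $m-1/2$ cannot be lowered.
\end{theorem}

\begin{theorem}\label{C}
For every non-empty definable $P\subseteq G^m$ the limit
$$\dim P=\lim_{n\to\infty}\frac{\log|P\cap B_n^m|}{\log|B_n|}$$
exists, is rational, and does not depend on $A$. Every non-negative rational number is the dimension of a definable set.
\end{theorem}

This may be compared with the counting theorem for definable sets over finite fields \cite{CDM}. A formula for $\dim P$ is given in Theorem \ref{box}.

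All three results come from the main theorem, Theorem \ref{main}, proved in Section 5. The counting is done in Section 6, and the examples which show sharpness are in Section 7. From the first-order theory of $G$ we use only the two results quoted in Section 2. We do not use the multipattern theorem of \cite{KM}.

The idea of replacing a rare subword by a free letter goes back to Merzlyakov \cite{Me} and Sacerdote \cite{Sa}. Replacement maps on free groups are studied in \cite{HS}, and definable sets which gain a point in $G*\langle t\rangle$ are considered in \cite{PPST}. To make replacements in $G$ we use the projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}, in the role usually played by canonical representatives \cite{RS}. The central step is Theorem \ref{subst}, which shows that suitable replacements preserve an arbitrary formula in both directions.

\section{Conjunctive $\exists\forall$-formulas and formal points}

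A formula is \emph{Diophantine} if it has the form $\exists y\,W(x,y)=1$, where $x,y$ are tuples and $W=1$ is a finite system of equations with constants. The following form of quantifier elimination is based on \cite{KMel} and \cite{Se}.

\begin{theorem}[{\cite[Sections 2 and 6]{KM}}]\label{QE}
Every formula is equivalent in $G$ to a Boolean combination of formulas
\begin{equation}\label{conj}
\exists z\,\bigl(U(x,z)=1\wedge\neg\Delta(x,z)\bigr),
\end{equation}
where $U=1$ is a finite system of equations and $\Delta$ is Diophantine.
\end{theorem}

\begin{theorem}[\cite{Se}; see also \cite{GLS}]\label{elem}
For every non-elementary torsion-free hyperbolic group $G$, the inclusion $G\le G*\mathbb Z$ is elementary.
\end{theorem}

Put $H=G*F(t_1,t_2,\dots)$, and call the $t_j$ \emph{letters}. By Theorem \ref{elem}, $H$ is the union of the elementary chain $G\prec G*\langle t_1\rangle\prec\cdots$. Hence Theorem \ref{QE} holds in $H$ with the same formulas. From now on formulas are evaluated in $H$. All of them are preserved by automorphisms of $H$ fixing $G$, and Diophantine ones are preserved by endomorphisms fixing $G$.

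An element of $H$ has a unique normal form $c_0\tau_1c_1\cdots\tau_nc_n$. Here $c_j\in G$, each $\tau_j$ is a letter or its inverse, and $c_j\ne1$ if $\tau_{j+1}=\tau_j^{-1}$. The $c_j$ are its \emph{coefficients}.

\begin{definition}
A \emph{formal point} of the set $P\subseteq G^m$ defined by $\phi$ is a tuple $w\in H^m$ satisfying $\phi$. The \emph{vector} of a letter $t$ in $w$ has as its $i$th entry the number of occurrences of $t^{\pm1}$ in $w_i$. Let $V(w)$ be the set of vectors of the letters which occur in $w$.
\end{definition}

Vectors are ordered coordinatewise, $|v|$ is the sum of the entries of $v$, and $e_1,\dots,e_m$ is the standard basis. For finite $V\subset\mathbb N^m\setminus\{0\}$ and $\bn\in\mathbb R_{\ge0}^m$ put
$$\ell_V(\bn)=\max\Bigl\{\sum_{v\in V}\lambda_v:\ \lambda_v\ge0,\ \sum_{v\in V}\lambda_vv\le\bn\Bigr\},\qquad B_\bn=B_{n_1}\times\dots\times B_{n_m}.$$

\section{Rulers and insertion of letters}

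Put $L=100(\delta+1)$. Consider an oriented segment $R$ with $K$ marked subsegments $J_1,\dots,J_K$ of positive length. They are listed in order, and consecutive ones are at distance at least $L$. We call them \emph{blocks}.

For each $a\in G$ choose a vertex $\pr(a)$ of $R$ nearest to $a$. Let $\rho(a)$ be the number of blocks contained in the initial part of $R$ ending at $\pr(a)$. Let $\cY=\{fR:f\in G\}$, where different $f$ give different members. For $Y=fR$ put
$$\rho_Y(a)=\rho(f^{-1}a),\qquad \pr_Y(a)=f\pr(f^{-1}a).$$

\begin{lemma}\label{pass}
Suppose that $|\rho_Y(a)-\rho_Y(b)|\ge3$ and that $a,b$ are within $4\delta$ of a segment $\gamma$. Then some block of $Y$ lies between $\pr_Y(a)$ and $\pr_Y(b)$, at distance at least $L$ from both, and is contained in the $2\delta$-neighborhood of $\gamma$. Moreover, $d(a,b)>4\delta+1$.
\end{lemma}

\begin{proof}
Assume $Y=R$ and $\rho(a)=i<\rho(b)$. The block $J=J_{i+2}$ has the required position. A point of $R$ within $2\delta$ of $[a,\pr(a)]$ is within $4\delta$ of $\pr(a)$, and likewise for $b$. Quadrilaterals are $2\delta$-slim. So $J$, extended by $L-4\delta-1$ at both ends, lies within $2\delta$ of $[a,b]$, and hence within $8\delta$ of $\gamma$. A second quadrilateral shows that $J$, extended by $L/2$ at both ends, lies within $2\delta$ of $\gamma$. Taking $\gamma=[a,b]$ gives $d(a,b)\ge L-4\delta$.
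\end{proof}

\begin{definition}
$R$ is a \emph{ruler} if, for every $f\ne1$, the function $\rho_{fR}$ varies by at most $2$ on the vertices of $R$.
\end{definition}

For the rest of this section $R$ is a ruler from $1$ to $u$, so $\rho(1)=0$ and $\rho(u)=K$. Put $\theta=66$. The next lemma is derived from \cite{BBFS} in the Appendix.

\begin{lemma}\label{exact}
There is a $G$-invariant family of numbers $r_Y(X)\in[0,K]$, for $Y\in\cY$ and $X\in(\cY\sqcup G)\setminus\{Y\}$, with the following properties. Write $d_Y(X,Z)=|r_Y(X)-r_Y(Z)|$.

(a) $|r_Y(X)-\rho_Y(x)|\le\theta$ for every vertex $x$ of $X$.

(b) If $Y,Z\in\cY$ and $d_Y(X,Z)>\theta$, then $r_Z(X)=r_Z(Y)$.

(c) For $a,b\in G$, only finitely many $Y$ have $d_Y(a,b)>\theta$.
\end{lemma}

As in \cite[Section 2]{BBFS}, we order the finite set $\cY(a,b)=\{Y:d_Y(a,b)>2\theta\}$ by
\begin{equation}\label{order}
Y<Z\quad\Longleftrightarrow\quad r_Z(Y)=r_Z(a)\ \text{ and }\ r_Y(Z)=r_Y(b).
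\end{equation}
Let us check that this is a linear order. For $Y\neq Z$, one of $d_Y(a,Z)$ and $d_Y(Z,b)$ exceeds $\theta$. Two applications of (b) then give $Y<Z$ or $Z<Y$, respectively. These cases exclude each other, and either equality in (\ref{order}) decides between them. If $X<Y<Z$, then $d_Y(X,Z)=d_Y(a,b)$. Hence $r_Z(X)=r_Z(Y)=r_Z(a)$, and $X<Z$.

Adjoin $a$ as the least element and $b$ as the greatest. For $X<Z$ and any $Y\in\cY\setminus\{X,Z\}$ we have
\begin{equation}\label{between}
d_Y(X,Z)>2\theta\quad\Longrightarrow\quad Y\in\cY(a,b)\ \text{ and }\ X<Y<Z.
\end{equation}
Indeed, if $X\ne a$, then (b) gives $r_X(Y)=r_X(Z)=r_X(b)$, and then $r_Y(X)=r_Y(a)$. In the same way $r_Y(Z)=r_Y(b)$.

For $g\in G$ put $\|g\|=\sup_Yd_Y(1,g)$. This function is symmetric and subadditive. By Lemma \ref{pass} it is at most $3\theta$ on $A$. For an element or a tuple $x$ in $H$, let $\|x\|$ be the largest norm of a coefficient.

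A \emph{window} is a closed interval $I\subseteq[0,K]$ of length at least $2\theta$. Fix a finite family of disjoint windows, and an element $s_I\in H$ for each of them. A \emph{wall} is a pair $(Y,I)$, where $Y\in\cY$ and $I$ is in the family. It \emph{separates} $a$ from $b$ if $I$ lies strictly between $r_Y(a)$ and $r_Y(b)$. Its sign is then $+1$ if $r_Y(a)<r_Y(b)$, and $-1$ otherwise.

Order the walls separating $a$ from $b$ by (\ref{order}), and for equal $Y$ by the distance from $I$ to $r_Y(a)$. Let $S(a,b)$ be the ordered product of the elements $fs_I^{\pm1}f^{-1}$ over these walls $(fR,I)$, the exponent being the sign. Then $S(b,a)=S(a,b)^{-1}$ and $S(ga,gb)=gS(a,b)g^{-1}$. Define the \emph{insertion map} by
$$\sigma(g)=S(1,g)\,g\quad(g\in G),\qquad \sigma(c_0\tau_1\cdots\tau_nc_n)=\sigma(c_0)\tau_1\cdots\tau_n\sigma(c_n),$$
the second formula being applied to normal forms. We have $\sigma(x^{-1})=\sigma(x)^{-1}$. Also $\sigma(x)=x$ if all windows have length at least $\|x\|$.

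\begin{lemma}\label{hom}
For every finite system $U=1$ there is a number $N_U$, independent of $R$, with the following property. For each solution $x$ in $H$ there is a set of at most $N_U$ \emph{exceptional} numbers such that $\sigma(x)$ is again a solution, whenever the windows have length at least $3\theta$ and contain no exceptional number.
\end{lemma}

\begin{proof}
The map $\sigma$ fixes $A$. So it suffices to show, for given $x,y\in H$, that avoiding six numbers ensures $\sigma(xy)=\sigma(x)\sigma(y)$. When normal forms are multiplied, mutually inverse parts cancel and then one pair of coefficients merges. Thus we may assume $x,y\in G$, and must prove
$$S(a,b)S(b,c)=S(a,c)\qquad\text{for }(a,b,c)=(1,x,xy).$$
The argument follows the description of triangles in \cite[Section 3]{BBFS}.

Call $Y$ \emph{split} if $r_Y(a),r_Y(b),r_Y(c)$ are pairwise distinct. Let $X<Y<Z$ in $\cY(a,b)$. One of $d_Y(X,c)=d_Y(a,c)$ and $d_Y(Z,c)=d_Y(b,c)$ exceeds $\theta$. By (b), either $r_X(c)=r_X(Y)=r_X(b)$ or $r_Z(c)=r_Z(Y)=r_Z(a)$. So $\cY(a,b)$ has at most two split members, and the same holds for the other two sides. For each of these at most six members $Y$, declare the middle one of $r_Y(a),r_Y(b),r_Y(c)$ exceptional.

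Suppose that the windows avoid these numbers. A wall which separates two of the vertices now separates one vertex from both others. Call that vertex its \emph{type}. The walls of type $a$ have the same signs and the same order for $(a,b)$ as for $(a,c)$, because the order is decided by the first equality in (\ref{order}). Let $S_a$ be the product over these walls, and define $S_b,S_c$ likewise.

We claim that for $(a,b)$ a wall $(Y,I)$ of type $a$ precedes a wall $(Z,I')$ of type $b$. If $Y=Z$, this holds because $r_Y(a),I,r_Y(c),I',r_Y(b)$ occur in this order. If $Z<Y$, then $d_Y(Z,c)=d_Y(a,c)>\theta$. Hence $r_Z(c)=r_Z(Y)=r_Z(b)$, which is impossible for type $b$.

Therefore $S(a,b)=S_aS_b^{-1}$. The same holds for the other sides, and the identity follows.
\end{proof}

If there are enough windows, insertion makes all coefficients small.

\begin{lemma}\label{clean}
Suppose that every subinterval of $[0,K]$ of length $\Lambda$ contains a window of the family in its interior. For each window choose a vertex $x_I$ of $R$ with $\rho(x_I)\in I$. Let $z\in H$ and $s_I=x_It_Ix_I^{-1}$, where the $t_I$ are distinct letters not occurring in $z$. Then $\|\sigma(z)\|\le\Lambda+4\theta$.
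\end{lemma}

\begin{proof}
Since the letters are new, it suffices to treat $z=g\in G\setminus\{1\}$. Let $(X_j,I_j)$, $1\le j\le n$, be the walls separating $1$ from $g$, in order, with $X_j=f_jR$. Put $a_j=f_jx_{I_j}$, and also $a_0=X_0=1$ and $a_{n+1}=X_{n+1}=g$. The coefficients of $\sigma(g)$ are the elements $a_j^{-1}a_{j+1}$. Indeed, a cancellation of letters would need $I_j=I_{j+1}$ and $a_j=a_{j+1}$, so that two walls would coincide.

Fix $j$ and $Y$. Put $\xi=r_Y(X_j)$ if $Y\ne X_j$, and $\xi=\rho_Y(a_j)\in I_j$ if $Y=X_j$. Define $\xi'$ in the same way from $j+1$. By (a),
$$d_Y(a_j,a_{j+1})\le|\xi-\xi'|+4\theta.$$

Suppose that a window $I$ lies strictly between $\xi$ and $\xi'$. We show that $(Y,I)$ separates $1$ from $g$ and comes strictly between places $j$ and $j+1$, which is absurd. If $Y\ne X_j,X_{j+1}$, then $X_j\ne X_{j+1}$, and this follows from (\ref{between}) and (\ref{order}). If $Y=X_j\ne X_{j+1}$, it follows from $\xi'=r_Y(g)$. The case $Y=X_{j+1}\ne X_j$ is symmetric. If $Y=X_j=X_{j+1}$, then $I$ lies between $I_j$ and $I_{j+1}$. Hence $|\xi-\xi'|<\Lambda$.
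\end{proof}

Fix a letter $t$. Let $\eta$ be the endomorphism $t\mapsto u$ of $H$, and let $\alpha$ be the automorphism $t\mapsto tu$. Both fix $G$ and the other letters. Write $\sigma_I$ for the insertion map with the single window $I$ and $s_I=t$. On elements with small coefficients, insertion recovers what the substitution $\eta$ has erased.

\begin{lemma}\label{chain}
Let $x\in H$, $\|x\|\le C$ and $D=C+4\theta$. If the window $I$ has length at least $D$ and lies in the open interval $(D,K-D)$, then $\sigma_I(\eta x)=\alpha x$.
\end{lemma}

\begin{proof}
First let $x=c_0t^{\epsilon_1}c_1\cdots t^{\epsilon_n}c_n$, in normal form. The case $n=0$ is clear. Put $b_0=1$, $a_{j+1}=b_jc_j$ and $b_j=a_ju^{\epsilon_j}$, so that $a_{n+1}=\eta x$. For $1\le j\le n$ let $Y_j=f_jR$, where $f_j=a_j$ if $\epsilon_j=1$ and $f_j=b_j$ otherwise. Its ends are $a_j$ and $b_j$. Let $Y_0,Y_{n+1}$ be the points $1,\eta x$.

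Consecutive $Y_j$ are distinct. Indeed, $f_j=f_{j+1}$ gives either $c_j=1$ and $\epsilon_{j+1}=-\epsilon_j$, or $c_j=u^{\pm1}$. The first is excluded by the normal form, and the second by $\|u\|\ge K-2\theta>C$.

By (a) and $\|c_j\|\le C$,
\begin{equation}\label{small}
d_Y(Y_j,Y_{j+1})\le D\qquad(Y\ne Y_j,Y_{j+1}).
\end{equation}
For the same reason $r_{Y_j}(Y_{j-1})$ and $r_{Y_j}(Y_{j+1})$ are within $D$ of $0$ and $K$ respectively if $\epsilon_j=1$, and of $K$ and $0$ if $\epsilon_j=-1$. So $I$ lies strictly between them. Induction from each end, using (b), gives
$$r_{Y_j}(Y_0)=r_{Y_j}(Y_{j-1}),\qquad r_{Y_j}(Y_{n+1})=r_{Y_j}(Y_{j+1}).$$
Thus $(Y_j,I)$ separates $1$ from $\eta x$ with sign $\epsilon_j$, and $Y_1<\dots<Y_n$. Any other $Y\in\cY(1,\eta x)$ lies between some $Y_j$ and $Y_{j+1}$. By (\ref{order}) and (\ref{small}) it has $d_Y(1,\eta x)\le D$, so $(Y,I)$ does not separate. Consequently
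$$\sigma_I(\eta x)=\Bigl(\prod_{j=1}^nf_jt^{\epsilon_j}f_j^{-1}\Bigr)\eta x=\alpha x.$$
In particular, $\eta x=1$ only if $x=1$.

For general $x$, cut the normal form at the letters other than $t$. By the last remark, the $\eta$-images of the resulting parts are the coefficients of $\eta x$. Apply the first case to each part.
\end{proof}

\section{Substitution in definable sets}

\begin{theorem}\label{subst}
For every formula $\phi(x)$ and every $C$ there is $K_0$ with the following property. Let $R$ be a ruler from $1$ to $u$ with $K\ge K_0$ blocks, let $t$ be a letter, and let $\eta$ be the substitution $t\mapsto u$. Then for every tuple $w$ in $H$ with $\|w\|\le C$,
$$H\models\phi(w)\leftrightarrow\phi(\eta w).$$
\end{theorem}

\begin{proof}
We may assume that $C\ge3\theta$ is an integer. Given a system $U$ and $K$ large in terms of $U$ and $C$, there are $N_U+1$ disjoint windows as in Lemma \ref{chain}. For any solution, one of them contains no exceptional number. By Lemmas \ref{hom} and \ref{chain},
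\begin{equation}\label{lift}
U(\eta w,z)=1\quad\Longrightarrow\quad U(\alpha w,\sigma_Iz)=1\ \text{ for some }I.
\end{equation}

Suppose first that $\phi$ is Diophantine. Then $\phi(w)$ implies $\phi(\eta w)$, as $\eta$ is an endomorphism. Conversely, $\phi(\eta w)$ implies $\phi(\alpha w)$ by (\ref{lift}), and hence $\phi(w)$.

By Theorem \ref{QE} it remains to treat $\phi$ of the form (\ref{conj}).

Let $z$ be a witness for $\phi(\eta w)$. The letter $t$ does not occur in $\eta w$. After exchanging it with a new letter, we may assume that it does not occur in $z$. Take $I$ as in (\ref{lift}). The endomorphism $t\mapsto1$ sends $(\alpha w,\sigma_Iz)$ to $(\eta w,z)$. As $\Delta$ fails at the image, it fails at $(\alpha w,\sigma_Iz)$. So $\phi(\alpha w)$ holds, and therefore $\phi(w)$ holds.

Conversely, let $z$ be a witness for $\phi(w)$. We first replace it by a witness of bounded norm. Take all windows $[j(C+1),\,j(C+1)+C]$, $j\in\mathbb N$, contained in $[0,K]$. Discard those which contain an exceptional number for the solution $(w,z)$ of $U=1$. The remaining family satisfies the hypothesis of Lemma \ref{clean} with $\Lambda=(N_U+3)(C+1)$.

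Form $\sigma$ as in that lemma, with letters $t_I\ne t$ which occur neither in $w$ nor in $z$. Then $\sigma w=w$ and $U(w,\sigma z)=1$. Killing the letters $t_I$ sends $(w,\sigma z)$ to $(w,z)$, so $\Delta(w,\sigma z)$ fails. Moreover $\|(w,\sigma z)\|\le\Lambda+4\theta$, and this bound depends only on $U$ and $C$. For large $K$ the Diophantine case, applied with this bound, shows that $\Delta(\eta w,\eta\sigma z)$ fails. Since $U(\eta w,\eta\sigma z)=1$, we obtain $\phi(\eta w)$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $P\subseteq G^m$ be definable and let $k\ge1$. There is $N$ such that for every $p\in P$ there is a formal point $w$ of $P$ with the following properties.

1) $\kappa(P)\le|v|<k$ for all $v\in V(w)$.

2) The segments $\gamma_1,\dots,\gamma_m$ of $p$ can be cut into at most $N$ subsegments $J$, each of which is an edge, or has $|\mu(J)|\ge k$, or has $\mu(J)\ge v$ for some $v\in V(w)$.
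\end{theorem}

Note that $J\subseteq J'$ implies $O_i(J')\subseteq O_i(J)$. Call a subsegment $R$ of some $\gamma_i$, equipped with blocks, \emph{unbranched} if $\mu(J)=\mu(R)$ for every block $J$. This says that every copy of a block extends to a copy of $R$.

\begin{proposition}\label{formal}
Given $P$ and $k$, there is $K$ with the following property. Let $p\in P$, and let $R_1,\dots,R_q$ be unbranched, with $K$ blocks each. Suppose that the vectors $\mu(R_j)$ are pairwise incomparable and that $|\mu(R_j)|<k$. Then $P$ has a formal point in the letters $t_1,\dots,t_q$ in which $t_j$ has vector $\mu(R_j)$.
\end{proposition}

\begin{proof}
Take $K>10$. Translate each $R_j$ so that it goes from $1$ to some $u_j$. This does not change its copies. Below, $Y$ and $Z$ denote translates of any of the $R_j$, and $fR_j$, $f'R_l$ are distinct unless $(f,j)=(f',l)$. By Lemma \ref{pass} and the definition of unbranched:

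\smallskip
(i) If $\rho_Y$ varies by at least $3$ on the vertices within $4\delta$ of $\gamma_i$, then $Y$ is a copy in $\gamma_i$.
\smallskip

\noindent We deduce:

\smallskip
(ii) If $Y\ne Z$, then $\rho_Y$ varies by at most $2$ on $Z$.
\smallskip

\noindent Suppose not, and translate so that $Z=R_l$ and $Y=fR_j$. For $g\in O_i(R_l)$, (i) applies to $gY$. Thus $O_i(R_l)f\subseteq O_i(R_j)$ for all $i$. Incomparability gives $j=l$. Then right multiplication by $f$ preserves a non-empty finite set. As $G$ is torsion-free, $f=1$ and $Y=Z$.

In particular each $R_j$ is a ruler. Denote its norm by $\|\cdot\|_j$. By (ii), $\|u_l\|_j\le3\theta$ for $l\ne j$.

Fix $i$. For each copy $Z$ in $\gamma_i$, choose vertices of $\gamma_i$ within $2\delta$ of its two ends. The part $Z^*$ of $\gamma_i$ between them is the \emph{shadow} of $Z$. It is at Hausdorff distance at most $4\delta$ from $Z$. By (ii) and the last assertion of Lemma \ref{pass}:

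\smallskip
(iii) On $Z^*$, the function $\rho_Y$ varies by at most $6$ if $Y\ne Z$, while $\rho_Z$ varies by at least $K-4$.
\smallskip

\noindent Hence no shadow contains another. Finally:

\smallskip
(iv) If a subsegment $\beta$ of $\gamma_i$ misses the interiors of all shadows, then every $\rho_Y$ varies by at most $2$ on $\beta$.
\smallskip

\noindent Otherwise $Y$ is a copy in $\gamma_i$ by (i). By Lemma \ref{pass}, some $y\in Y$ at distance at least $L$ from both ends of $Y$ is within $2\delta$ of $\beta$. It is also within $4\delta$ of $Y^*$. So it is within $8\delta$ of an end of $Y^*$, and within $10\delta$ of an end of $Y$, a contradiction.

List the copies in $\gamma_i$ as $Z_1,\dots,Z_n$, in the order of their shadows. Let $a_\nu$ and $b_\nu$ be the ends of $Z_\nu$ which correspond to the beginning and the end of its shadow. Put $b_0=1$, $a_{n+1}=p_i$ and $c_\nu=b_\nu^{-1}a_{\nu+1}$. Then
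$$p_i=c_0u_{j_1}^{\epsilon_1}c_1\cdots u_{j_n}^{\epsilon_n}c_n,$$
where $Z_\nu$ is a copy of $R_{j_\nu}$ and $\epsilon_\nu=\pm1$ records its orientation. Let $w_i$ be the same word with $t_j$ in place of $u_j$. It is in normal form, since a cancellation would force $Z_\nu=Z_{\nu+1}$. So $t_j$ has vector $\mu(R_j)$ in $w=(w_1,\dots,w_m)$.

Consider the part of $\gamma_i$ between the vertices which correspond to $b_\nu$ and $a_{\nu+1}$. It either misses the interiors of all shadows or lies in $Z_\nu^*\cap Z_{\nu+1}^*$. By (iv) or (iii), every $\rho_Y$ varies by at most $6$ on it. Therefore $|\rho_Y(b_\nu)-\rho_Y(a_{\nu+1})|\le10$, and $\|c_\nu\|_j\le3\theta$ for every $j$.

Now substitute $u_1,\dots,u_q$ for $t_1,\dots,t_q$, one at a time. We have $q\le k^m$ and $n<k^{m+1}$. Just before the $j$th substitution, each coefficient is a product of at most $2k^{m+1}$ elements $c_\nu$ and $u_l^{\pm1}$ with $l<j$. So its $j$th norm is at most $C=6\theta k^{m+1}$. Take $K$ large enough for Theorem \ref{subst}, with this $C$ and a formula $\phi$ defining $P$. Then no substitution changes the truth value of $\phi$. The last tuple is $p$, so $w$ is a formal point.
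\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ from Proposition \ref{formal}. Consider the vectors $\mu(R)$ of all unbranched $R$ with $K$ blocks and $|\mu(R)|<k$. Choose $R_1,\dots,R_q$ realizing each minimal vector of this set once. Let $w$ be the formal point given by the proposition, with $w=p$ if $q=0$. Applied to $R_j$ alone, the proposition gives $\kappa(P)\le|\mu(R_j)|$. This proves 1).

Call a subsegment $J$ of $\gamma_i$ of positive length \emph{rare} if $|\mu(J)|<k$ and $\mu(J)\not\ge\mu(R_j)$ for all $j$. A subsegment containing a rare one is rare. By the choice of the $R_j$, no choice of $K$ blocks makes a rare segment unbranched.

We claim that $\gamma_i$ does not contain $K^k$ rare segments at mutual distances at least $L$. Otherwise give these segments level $0$. Divide the segments of level $j$ into consecutive groups of $K$, and give level $j+1$ to the convex hulls of the groups. Each hull is rare, and the members of its group can serve as its blocks. It is not unbranched, so some member has strictly larger $|\mu|$. Descending from level $k$ to level $0$, we reach a rare segment with $|\mu|\ge k$, a contradiction.

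Now move along $\gamma_i$. Take the shortest rare segment starting at the current vertex, pass over the next $L$ edges (or as many as remain), and repeat while possible. There are fewer than $K^k$ rounds. Each segment taken is a non-rare segment, possibly trivial, followed by one edge. The final remainder is not rare. This proves 2) with $N=m(L+2)K^k$.
\end{proof}

\begin{corollary}\label{cover}
Let $P\subseteq G^m$ be definable.

1) If $k\le\kappa(P)$, then $P$ is a $k$-fold sub-multipattern.

2) Suppose that $(t_1,\dots,t_m)$ is not a formal point of $P$. Then for every $p\in P$ there is an index $i$ such that $\gamma_1,\dots,\gamma_m$ can be cut into boundedly many edges and subsegments $J$ with $\mu(J)\ne e_i$. In particular, those $J$ which lie in $\gamma_i$ have at least two copies.
\end{corollary}

\begin{proof}
In case 1), $V(w)$ is empty. For 2) take $k=2$, so that $V(w)\subseteq\{e_1,\dots,e_m\}$. Suppose that equality holds. After renaming letters, $w_i=a_it_i^{\pm1}b_i$, where $a_i,b_i$ involve none of $t_1,\dots,t_m$. An automorphism fixing $G$ then takes $w$ to $(t_1,\dots,t_m)$, contrary to the hypothesis. So some $e_i\notin V(w)$, and this $i$ works.
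\end{proof}

The hypothesis of 2) holds for exactly one of $P$ and its complement. This is the dichotomy for tuples.

\section{Growth of definable sets}

\begin{lemma}\label{count}
Let $V\subset\mathbb N^m\setminus\{0\}$ be a finite set containing $ke_1,\dots,ke_m$. Let $M$ be the set of tuples whose segments can be cut into at most $N$ subsegments $J$, each of which is an edge or has $\mu(J)\ge v(J)$ for some $v(J)\in V$. Then there is $C$ such that for all $\bn$
$$|M\cap B_\bn|\le(2+|\bn|)^Ce^{h\ell_V(\bn)}.$$
\end{lemma}

\begin{proof}
All bounds below depend only on $G,A,V,N$. Identify $\gamma_i$ with the interval $[0,|p_i|]$. The \emph{label} of a subsegment from $x$ to $y$ is $x^{-1}y\in G$.

For each $J$ which is not an edge, choose $v(J)_i$ copies in $\gamma_i$, for every $i$. Split off $4\delta$ edges from the end of $J$. Then for each chosen copy $fJ$ there is a map $\psi:J\to\gamma_i$ of the form $x\mapsto\pm x+\text{integer}$, with $d(fx,\psi x)\le10\delta$. Any $J$ which would be left with length less than $4k$ is cut into edges instead.

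The label of an interval determines the labels of its images and preimages under these maps, up to boundedly many choices. The same is true for the label of a subinterval in a prescribed position, because geodesics with common ends fellow travel.

Call $J$ \emph{periodic} if two of its chosen copies $fJ,f'J$ lie in the same $\gamma_i$ and their maps differ by a constant of absolute value at most $|J|/(2k)$. Then $g=f^{-1}f'\ne1$ moves both ends $x,y$ of $J$ by at most $|J|/(2k)+20\delta$. The label of $J$ conjugates $x^{-1}gx$ to $y^{-1}gy$, and there are $O(e^{h|J|/k})$ choices for this pair. For each pair the conjugators form a coset of a centralizer. Centralizers of non-trivial elements are cyclic, and the stable lengths of non-trivial elements are bounded away from zero \cite[III.$\Gamma$.3]{BH}. So this coset has $O(|J|)$ elements of length at most $|J|$. Hence there are $O(|J|e^{h|J|/k})$ possible labels for a periodic segment of given length.

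Cut each non-periodic $J$ into boundedly many intervals of length at most $|J|/(2k)$. Whenever two of its maps to the same $\gamma_i$ have opposite slopes and agree at a point, split off an edge containing that point. Call the remaining intervals \emph{parts}. A part $T$ inherits the maps and the vector $v(T)=v(J)$. Its images under these maps have disjoint interiors.

Let $Z$ be the set of edges of the periodic segments, and go through the parts one by one. In a part $T$, \emph{select} the edges none of whose images belongs to $Z$, and then add all their images to $Z$. Let $s_T$ be the number of edges selected. At every stage, $Z$ and the set of selected edges are unions of boundedly many intervals. No edge is added to $Z$ twice. So, if $J\subseteq\gamma_{i(J)}$, we have
$$\sum_{J\text{ periodic}}\frac{|J|}{k}\cdot ke_{i(J)}+\sum_Ts_Tv(T)\le\bn,$$
and therefore
\begin{equation}\label{budget}
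\sum_{J\text{ periodic}}|J|/k+\sum_Ts_T\le\ell_V(\bn).
\end{equation}

The lengths $|p_i|$, the cutting points and the maps are described by boundedly many integers of size $O(|\bn|)$. So there are $(2+|\bn|)^{O(1)}$ possibilities for them. Fix one; it determines the selected intervals. By (\ref{budget}), there are at most $(2+|\bn|)^{O(1)}e^{h\ell_V(\bn)}$ ways to label the single edges, the periodic segments and the maximal selected intervals of the parts.

What is left consists of boundedly many intervals. Each of them is mapped into a periodic segment or into an image of a selected interval. Their labels therefore admit only boundedly many choices. All the labels together determine $p$.
\end{proof}

\begin{corollary}\label{upper}
Let $P\subseteq G^m$ be definable.

1) If $k\le\kappa(P)$, then $|P\cap B_\bn|\le(2+|\bn|)^Ce^{h|\bn|/k}$.

2) If $(t_1,\dots,t_m)$ is not a formal point of $P$, then
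$$|P\cap B_\bn|\le(2+|\bn|)^Ce^{h(|\bn|-\min_in_i/2)}.$$
Here $C$ does not depend on $\bn$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cover} and Lemma \ref{count}. For 1) take $V=\{v:|v|=k\}$. For 2) take, for each $i$, the set $V=\{e_j:j\ne i\}\cup\{v:|v|=2\}$. Every $v$ in this set has $|v|-v_i/2\ge1$, so $\ell_V(\bn)\le|\bn|-n_i/2$.
\end{proof}

Part 2) gives the estimate in Theorem \ref{B}. The upper bounds, applied to auxiliary definable sets, also give the lower bounds.

\begin{lemma}\label{lower}
Let $w$ be a formal point of $P$ in which exactly the letters $t_1,\dots,t_q$ occur, $q\ge1$, with vectors $v_1,\dots,v_q$. Let $\lambda\in\mathbb R_{>0}^q$. There is $C$ such that, for large $n$, at least $n^{-C}e^{h|\lambda|n}$ tuples $p\in P$ satisfy
$$(|p_1|,\dots,|p_m|)\le n\sum_j\lambda_jv_j+(C,\dots,C).$$
\end{lemma}

\begin{proof}
Regard $w$ as a word map. For a $q$-tuple $x$, let $x^{[j]}$ be obtained by replacing $x_j$ with $1$. The sets
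\begin{align*}
Q&=\{x\in G^q:\ w(x)\in P,\ \ w(x)\ne w(x^{[j]})\text{ for all }j\},\\
E&=\{(x,x')\in Q^2:\ w(x)=w(x')\}
\end{align*}
are definable, and $(t_1,\dots,t_q)$ is a formal point of $Q$. Apply part 2) of Corollary \ref{upper} to the complement of $Q$. It shows that $Q_n=Q\cap B_{n\lambda}$ contains at least half of $B_{n\lambda}$ for large $n$.

We claim that $\kappa(E)\ge2$. Otherwise $E$ has a formal point $(x,x')$ in which one entry, say $x_j$, equals $at^{\pm1}b$, while $a,b$ and all other entries lie in $G$. There is an endomorphism fixing $G$ and killing $x_j$. Applying it to $w(x)=w(x')$ gives $w(x^{[j]})=w(x')=w(x)$, contrary to the definition of $Q$.

By part 1) of Corollary \ref{upper}, $|E\cap Q_n^2|\le n^{O(1)}e^{h|\lambda|n}$. The Cauchy--Schwarz inequality gives
$$|w(Q_n)|\ge\frac{|Q_n|^2}{|E\cap Q_n^2|}\ge n^{-C}e^{h|\lambda|n}.$$
The tuples in $w(Q_n)$ belong to $P$ and satisfy the length bound.
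\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be a $k$-fold sub-multipattern. Apply Lemma \ref{count} with $V=\{v:|v|=k\}$, and sum over the integer vectors with $|\bn|=n$. This gives $|P_n|\le n^Ce^{hn/k}$ for $n\ge2$. By Corollary \ref{cover} the bound holds for every integer $k\le\kappa$. This settles the case $\kappa=\infty$.

If $\kappa<\infty$, apply Lemma \ref{lower} with $\lambda=1/\kappa$ to a one-letter formal point with $\kappa$ occurrences. We get $|P_n|\ge n^{-C}e^{hn/\kappa}$ for large $n$, which completes 2). Comparing the two bounds shows that $P$ is not a $k$-fold sub-multipattern for any $k>\kappa$.
\end{proof}

The lengths of the coordinates may also be bounded separately.

\begin{theorem}\label{box}
For every non-empty definable $P\subseteq G^m$ there is a finite set $\mathcal W$ of formal points, independent of $A$, such that for all $\ba\in\mathbb R_{>0}^m$
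$$\lim_{n\to\infty}\frac{\log|P\cap B_{n\ba}|}{\log|B_n|}=\max_{w\in\mathcal W}\ell_{V(w)}(\ba).$$
The right side is also the maximum over all formal points of $P$.
\end{theorem}

\begin{proof}
Let $s$ be the supremum of $\ell_{V(w)}(\ba)$ over all formal points. Fix $k$. By Theorem \ref{main}, $P$ is covered by finitely many sets $M$ as in Lemma \ref{count}, each with $V=V(w)\cup\{v:|v|=k\}$ for a formal point $w$. For these sets $\ell_V(\ba)\le s+|\ba|/k$. As $k$ is arbitrary, the upper limit is at most $s$.

Let $w\notin G^m$ be a formal point. Since $\ba$ is positive, $\ell_{V(w)}(\ba)$ is the supremum of $|\lambda|$ over the positive $\lambda$ with $\sum\lambda_jv_j<\ba$ in every coordinate. By Lemma \ref{lower} the lower limit is at least $\ell_{V(w)}(\ba)$. It is also at least $0$, so the limit equals $s$.

Associate with $w$ the monomial ideal in $m$ variables generated by the monomials with exponents in $V(w)$. If the ideal of $w$ is contained in that of $w'$, then $\ell_{V(w)}\le\ell_{V(w')}$. By the ascending chain condition, each ideal of this family lies in a maximal member of the family. By \cite{Ma}, every set of pairwise incomparable monomial ideals in $m$ variables is finite. Let $\mathcal W$ contain one formal point for each maximal member.
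\end{proof}

Take $\ba=(1,\dots,1)$. A linear program with integer data has a rational optimum, so we obtain the first assertion of Theorem \ref{C}.

\section{Examples}

\begin{proposition}\label{values}
If $c_1,\dots,c_k\in G$ are distinct, then $P^{(k)}=\{xc_1xc_2\cdots xc_k:x\in G\}$ has $\kappa(P^{(k)})=k$.
\end{proposition}

\begin{proof}
Taking $x=t$ gives $\kappa\le k$. Any $x\in(G*\langle t\rangle)\setminus G$ has the form $ayb$, where $a,b\in G$ and $y$ begins and ends with $t^{\pm1}$. In $xc_1\cdots xc_k$ the $k$ factors $y$ are separated by the elements $bc_ja$, of which at most one is trivial. Since $G$ has no involutions, $y^2$ also begins and ends with $t^{\pm1}$, and it contains at least two such letters. So at least $k$ letters remain.
\end{proof}

The $m$th Cartesian power of $P^{(k)}$ has dimension $m/k$. A point has $\kappa=\infty$ and dimension $0$. This completes the proof of Theorem \ref{C}.

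The set $P^{(2)}\times G^{m-1}$ has dimension $m-1/2$, and its complement has dimension $m$. This completes the proof of Theorem \ref{B}.

\begin{corollary}
Let $P\subseteq G$ be definable and invariant under conjugation, and suppose that it contains an element $p\ne1$. Then either $P$ has density one in the balls $B_n$, or $|P\cap B_n|$ equals $|B_n|^{1/2}$ up to polynomial factors. The second case holds for the set of values of any non-trivial word whose exponent sums do not generate $\mathbb Z$.
\end{corollary}

\begin{proof}
The formal point $tpt^{-1}$ shows that $\kappa(P)\le2$. If $\kappa(P)=1$, then $t$ is a formal point, and Corollary \ref{upper} applies to the complement. Otherwise apply Theorem \ref{A}. A non-trivial word has a non-trivial value, because $G$ contains a non-abelian free group. Under the condition on exponent sums, $t$ is not one of its values in $H$.
\end{proof}

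When $\kappa(P)=\infty$ we have proved only that $P$ grows subexponentially. We do not know whether such a set must have polynomial growth.

\section{Appendix: exact projections}

We use the following result of \cite[Section 4]{BBFS}. It is Theorem 4.1 of that paper, together with the last lemma in its proof.

\begin{theorem}\label{bbfs}
Let $\mathbf Y$ be a family of metric spaces, with non-empty subsets $\pi_Y(X)\subseteq Y$ for $X\ne Y$. Put $d^\pi_Y(X,Z)=\diam(\pi_Y(X)\cup\pi_Y(Z))$. Suppose that for some $\xi$ and all distinct $X,Y,Z$:

(P0) $\diam\pi_Y(X)\le\xi$;

(P1) $\min\{d^\pi_Y(X,Z),\,d^\pi_X(Y,Z)\}\le\xi$;

(P2) only finitely many $W\neq X,Z$ have $d^\pi_W(X,Z)>\xi$.

\noindent Then there are non-empty sets $\pi'_Y(X)$, contained in the $\xi$-neighborhood of $\pi_Y(X)$, such that
$$\diam(\pi'_Y(X)\cup\pi'_Y(Z))>11\xi\quad\Longrightarrow\quad\pi'_Z(X)=\pi'_Z(Y).$$
A group which acts on $\mathbf Y$ preserving the metrics and $\pi$ also preserves $\pi'$.
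\end{theorem}

\begin{proof}[Proof of Lemma \ref{exact}]
Take a copy of $[0,K]$ for each $Y\in\cY$, and a one-point space for each element of $G$. For $Y\in\cY$ let $\pi_Y(X)$ be the set of values of $\rho_Y$ on the vertices of $X$. We check the axioms with $\xi=6$.

The definition of a ruler gives $\diam\pi_Y(X)\le2$, and hence (P0).

For (P2), fix vertices $x$ of $X$ and $z$ of $Z$. If $d^\pi_W(X,Z)>6$, then $|\rho_W(x)-\rho_W(z)|\ge3$. By Lemma \ref{pass}, $W$ comes within $2\delta$ of $[x,z]$. Only finitely many translates of $R$ do so.

Axiom (P1) is trivial unless $X,Y\in\cY$. Fix a vertex $z$ of $Z$. By symmetry assume that $d(z,X)\le d(z,Y)$ in the Cayley graph, and put $x=\pr_X(z)$. Suppose that $|\rho_Y(z)-\rho_Y(x)|\ge3$. By Lemma \ref{pass}, some $y\in Y$ with $d(y,\pr_Y(z))\ge L$ lies within $2\delta$ of $[z,x]$. Slimness of the triangle $z,\pr_Y(z),y$ gives the usual nearest-point estimate $d(z,y)\ge d(z,Y)+d(\pr_Y(z),y)-4\delta$. Hence
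$$d(z,X)\ge d(z,y)-2\delta\ge d(z,Y)+L-6\delta,$$
a contradiction. So $|\rho_Y(z)-\rho_Y(x)|\le2$, and $d^\pi_Y(X,Z)\le6$.

Put $r_Y(X)=\inf\pi'_Y(X)$. Then (a) holds, even with $8$ in place of $\theta$, and (b) holds because $\theta=11\xi$. If $d_Y(a,b)>\theta$, then $d_Y^\pi(a,b)>\theta-16>6$, so (c) follows from (P2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} 65 (2019), 1--32; arXiv:1711.08722.

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric Spaces of Non-positive Curvature}, Springer, 1999.

\bibitem{CCN} R. Chakraborty, I. Choi, B. Nag, Counting elements and conjugacy classes of fixed genus in hyperbolic groups, arXiv:2611.25330.

\bibitem{CDM} Z. Chatzidakis, L. van den Dries, A. Macintyre, Definable sets over finite fields, \emph{J. Reine Angew. Math.} 427 (1992), 107--135.

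\bibitem{Co} M. Coornaert, Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} 159 (1993), 241--270.

\bibitem{GLS} V. Guirardel, G. Levitt, R. Sklinos, Towers and the first-order theories of hyperbolic groups, \emph{Mem. Amer. Math. Soc.} 296 (2024).

\bibitem{HS} T. Hartnick, P. Schweitzer, On quasioutomorphism groups of free groups and their transitivity properties, \emph{J. Algebra} 450 (2016), 242--281.

\bibitem{KMel} O. Kharlampovich, A. Myasnikov, Elementary theory of free non-abelian groups, \emph{J. Algebra} 302 (2006), 451--552.

\bibitem{KM} O. Kharlampovich, A. Myasnikov, Definable sets in a hyperbolic group, \emph{Internat. J. Algebra Comput.} 23 (2013), 91--110; arXiv:1111.0577.

\bibitem{Ma} D. Maclagan, Antichains of monomial ideals are finite, \emph{Proc. Amer. Math. Soc.} 129 (2001), 1609--1615.

\bibitem{Me} Yu. I. Merzlyakov, Positive formulae on free groups, \emph{Algebra i Logika} 5 (1966), no. 4, 25--42.

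\bibitem{Pa} P. S. Park, Conjugacy growth of commutators, \emph{J. Algebra} 526 (2019), 423--458; arXiv:1802.09507.

\bibitem{PPST} C. Perin, A. Pillay, R. Sklinos, K. Tent, On groups and fields interpretable in torsion-free hyperbolic groups, \emph{M\"unster J. Math.} 7 (2014), 609--621; arXiv:1210.5757.

\bibitem{Pi} A. Pillay, Forking in the free group, \emph{J. Inst. Math. Jussieu} 7 (2008), 375--389.

\bibitem{RS} E. Rips, Z. Sela, Canonical representatives and equations in hyperbolic groups, \emph{Invent. Math.} 120 (1995), 489--512.

\bibitem{Sa} G. S. Sacerdote, Elementary properties of free groups, \emph{Trans. Amer. Math. Soc.} 178 (1973), 127--138.

\bibitem{Se} Z. Sela, Diophantine geometry over groups VII: The elementary theory of a hyperbolic group, \emph{Proc. Lond. Math. Soc.} 99 (2009), 217--273.

\end{thebibliography}

\end{document}
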